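# Holomorphic retracts of bounded symmetric domains and of the 2-proper images of Lie balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the holomorphic retracts of every bounded symmetric domain. In finite dimensions they are exactly the graphs of holomorphic maps $D_1\to D_2$ inside totally geodesic products $D_1\times D_2$. A corresponding theorem holds in Banach spaces. We also determine all retracts of dimension at least two of the domains $\mathbb L_n$, which generalize the tetrablock. In particular, the tetrablock has two-dimensional retracts that omit the royal variety. This answers a question of Ghosh and Zwonek.

## 1. Introduction

A *retract* of a domain $D$ is the image of a holomorphic map $R:D\to D$ with $R\circ R=R$. On $\mathbb C^n$ we write $|z|$ for the Euclidean norm and $z\cdot w=\sum z_jw_j$. The Lie ball is
$$L_n=\{z\in\mathbb C^n:\ |z|<1,\ 2|z|^2<1+|z\cdot z|^2\}.$$
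A *totally geodesic submanifold* will always be complex, connected, complete, and totally geodesic for the Bergman metric.

### Known results

The retracts of the Euclidean ball are its affine slices [Ru, Ch. 8]. Those of the polydisc are graphs over coordinate polydiscs, by Heath and Suffridge [HS]. Ghosh and Zwonek treated $L_3$ and the tetrablock in [GZ1]. Very recently they classified the retracts of all $L_n$ [GZ2], presenting this as the next family, after the ball and the polydisc, for which the problem is completely solved.

For general bounded symmetric domains there are the following partial results.

- One-dimensional retracts, that is, complex geodesics, were described by Abate [Ab].
- Totally geodesic submanifolds are retracts, by Mok [Mo].
- Every retract is biholomorphic to a bounded symmetric domain of no larger rank [GZ2, Prop. 2.1]. Rigidity in the case of equal rank is studied by Lemmens and Walsh [LW].
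- A retract through the origin is a graph over its tangent space. See Balakumar and Mammen [BM], who also study products of balls.
- The structure of *linear* retractions was found by Stachó [St], Kaup [K2], and Friedman and Russo [FR].

These results do not determine which nonlinear graphs are retracts of a general bounded symmetric domain. We solve that problem.

### New results

Every bounded symmetric domain is biholomorphic to the open unit ball $D$ of a JB\*-triple $(Z,\{\cdot,\cdot,\cdot\})$ [K1, Lo]. Since $D$ is homogeneous, it suffices to describe the retracts containing $0$.

Write $x\Box y$ for the operator $z\mapsto\{x,y,z\}$, and $D_X$ for the open unit ball of a normed space $X$. A *subtriple* is a complex subspace $W$ with $\{W,W,W\}\subset W$. Its *annihilator* is
$$W^\perp=\{z:\ z\Box w=0\text{ for all }w\in W\}.$$
For a holomorphic map $h:D_W\to D_{W^\perp}$ with $h(0)=0$, put
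$$\Gamma(W,h)=\{w+h(w):\ w\in D_W\}.$$

**Theorem 1.** *Let $\dim Z<\infty$. The retracts of $D$ containing $0$ are exactly the sets $\Gamma(W,h)$, where $W\subset Z$ is any subtriple and $h:D_W\to D_{W^\perp}$ is any holomorphic map with $h(0)=0$.*

Reducible and exceptional domains are included. The totally geodesic submanifolds through $0$ are exactly the balls $D_W$ of subtriples (see [Lo, Sa]), and $D_{W\oplus W^\perp}=D_W\times D_{W^\perp}$. This gives the formulation in the abstract. By Vigué's theorem [Vi], a nonempty fixed point set of a holomorphic self-map of a bounded convex domain is a retract. So Theorem 1 also describes all such fixed point sets in $D$.

**Theorem 2.** *Let $Z$ be an arbitrary JB\*-triple and let $0\in M\subset D$. Then $M$ is a retract of $D$ if and only if $M=\Gamma(W,h)$ for a norm-closed subtriple $W\subset Z^{**}$ and a holomorphic map $h:D_W\to D_{W^\perp}$ with $h(0)=0$, such that $\{w+h'(0)w:w\in W\}$ is the range of a contractive linear projection of $Z$. Here $W^\perp$ is taken in $Z^{**}$.*

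Next let
$$\Lambda(z)=(z_1^2,z_2,\dots,z_n),\qquad \sigma(z)=(-z_1,z_2,\dots,z_n),\qquad H=L_n\cap\{z_1=0\}.$$
The domains $\mathbb L_n=\Lambda(L_n)$ were introduced in [GZ3]. Up to biholomorphism, $\mathbb L_2$ is the symmetrized bidisc and $\mathbb L_3$ is the tetrablock $\mathbb E$. The set $\Lambda(H)$ is called the *royal variety*. For $n=3$, [GZ1] gives a necessary form for the two-dimensional retracts, and leaves open whether any of them omits the royal variety.

**Theorem 3.** *Let $n\ge3$. The retracts of $\mathbb L_n$ of dimension at least two are exactly the sets $\Lambda(S)$, where $S\subset L_n$ is a totally geodesic submanifold with $\dim S\ge2$ and*
$$\sigma(S)=S\qquad\text{or}\qquad S\cap H=\emptyset .$$
*Their biholomorphic types are $\mathbb L_k$ for $2\le k\le n$, $L_k$ for $2\le k\le n-1$, and the Euclidean balls $\mathbb B_k$ for $2\le k\le (n-1)/2$.*

The one-dimensional retracts of $\mathbb L_n$ are its complex geodesics. We do not parametrize them.

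## 2. Standard facts

A *state pair* of a complex Banach space $X$ is a pair $(v,\varphi)\in X\times X^*$ with $\|v\|=\|\varphi\|=\varphi(v)=1$. An operator $T$ is *hermitian* if $\varphi(Tv)\in\mathbb R$ for all state pairs. Equivalently, $e^{itT}$ is an isometry for all real $t$.

**(F1)** (Harris [Ha].) If $q:X\to X$ is a continuous homogeneous polynomial of degree at least one, and $\varphi(q(v))=0$ for all state pairs, then $q=0$.

**(F2)** ([K1, Ch].) The triple product is symmetric bilinear in the outer variables and conjugate linear in the middle one. With $L=x\Box y$ and $L^\sharp=y\Box x$,
$$L\{a,b,c\}=\{La,b,c\}-\{a,L^\sharp b,c\}+\{a,b,Lc\}.\tag{1}$$
Each $x\Box x$ is hermitian. By polarization, each $x\Box y$ is a linear combination of operators $z\Box z$. Surjective linear isometries preserve the triple product. Hence, if $T$ is hermitian, $\delta=iT$ is a derivation:
$$\delta\{a,b,c\}=\{\delta a,b,c\}+\{a,\delta b,c\}+\{a,b,\delta c\}.$$
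Every element of a closed subtriple equals $\{m,m,m\}$ for some $m$ in that subtriple. The relation $x\Box y=0$ is symmetric, and it implies $\|x+y\|=\max(\|x\|,\|y\|)$.

**(F3)** (Kaup [K2]; see also [St].) If $P$ is a contractive projection of $Z$, then $V=P(Z)$ is a JB\*-triple with the inherited norm and the product $[a,b,c]=P\{a,b,c\}$. Moreover, $P\{V,\ker P,V\}=0$.

**(F4)** ([Di, BT, Ho].) The bidual of a JB\*-triple $B$ is a JB\*-triple whose product is separately weak\* continuous and extends that of $B$. Let $N\subset B$ be a closed ideal, meaning that $\{B,B,N\}+\{B,N,B\}\subset N$. Then $B^{**}=U\oplus N^{**}$, where both summands are weak\* closed ideals and $N^{**}\subset U^\perp$.

We also use Cartan's uniqueness theorem: a holomorphic self-map of a bounded domain in a Banach space, with derivative $\mathrm{id}$ at a fixed point, is the identity. In finite dimensions, a retract $R(D)$ is a closed connected complex submanifold, and its tangent space at $z$ is the range of $R'(z)$ [Ca].

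## 3. Proofs of Theorems 1 and 2

Fix a contractive projection $P$ of $Z$, and put $V=P(Z)$ and $K=\ker P$. The proofs rest on the closed subspace
$$N=\{n\in Z:\ P\{x,y,n\}=0\ \text{ for all }x,y\in Z\}.$$

The first lemma shows that all nonlinear terms lie in $N$. Its proof is in the spirit of Harris's numerical range estimates and Stachó's projection principle.

**Lemma 4.** *Let $f:D_V\to D$ be holomorphic, with $f(0)=0$ and $f'(0)v=v$ for all $v\in V$. Then $f(v)-v\in N$ for all $v\in D_V$.*

*Proof.* Let $f=\sum_{m\ge1}f_m$ be the homogeneous expansion. Fix $x\in Z$ and a state pair $(v,\varphi)$ of $V$. For real $t$, the function
$$\lambda\mapsto\varphi\big(Pe^{it\,x\Box x}f(\lambda v)\big)=\sum_{m\ge1}a_m(t)\lambda^m,\qquad a_m(t)=\varphi\big(Pe^{it\,x\Box x}f_m(v)\big),$$
maps the unit disc $\mathbb D$ into itself and fixes $0$. Its quotient by $\lambda$ is therefore bounded by $1$. Wiener's classical coefficient inequality for such functions gives
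$$|a_m(t)|\le 1-|a_1(t)|^2\qquad(m\ge2).$$
The right side is smooth and nonnegative, and it vanishes at $t=0$. Hence it is $O(t^2)$, and $a_m'(0)=0$. This says that $\varphi(P\{x,x,f_m(v)\})=0$.

The state pair was arbitrary. By (F1), the polynomial $v\mapsto P\{x,x,f_m(v)\}$ vanishes. Polarization in $x$ gives $f_m(v)\in N$ for all $m\ge2$. ∎

The second lemma is a form of the Friedman–Russo structure theory for contractive projections [FR]. We give a short proof, since we need it for this particular $N$.

**Lemma 5.** *We have $N\subset K$. The space $B=V\oplus N$ is a closed subtriple of $Z$, and $N$ is an ideal of $B$.*

*Proof.* If $(v,\varphi)$ is a state pair of $V$, then $(v,\varphi\circ P)$ is a state pair of $Z$. So $P(x\Box x)|_V$ is hermitian on $V$. The sesquilinear form $(x,y)\mapsto\varphi(P\{x,y,v\})$ is real on the diagonal, hence Hermitian. By (F1) in degree one,
$$P\{x,y,V\}=0\quad\Longrightarrow\quad P\{y,x,V\}=0 .$$
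Apply this implication to $P\{V,K,V\}=0$, which is (F3), and to $P\{N,Z,V\}=0$, which holds by the definition of $N$. Altogether,
$$P\{Z,Z,N\}=P\{Z,N,V\}=P\{V,K,V\}=P\{K,V,V\}=0.\tag{2}$$

*Products with a factor in $N$.* Let $a,b,c\in V\cup N$, with at least one of them in $N$. We claim that $\{a,b,c\}\in N$. It suffices to show that $P$ kills each term on the right of (1), for every $L=x\Box y$. Note that $L$ and $L^\sharp$ map $N$ into $K$. Up to symmetry in $a$ and $c$ there are four cases.

- If $a,c\in N$, each term has an outer entry in $N$.
- If $a\in V$ and $b,c\in N$, the first two terms have an outer entry in $N$. The third lies in $\{V,N,Z\}$.
- If $a,b\in V$ and $c\in N$, the first two terms have an outer entry in $N$. The third lies in $\{V,V,K\}$.
- If $a,c\in V$ and $b\in N$, the first and third terms lie in $\{Z,N,V\}$. The second lies in $\{V,K,V\}$.

In each case (2) proves the claim.

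In particular, $N$ is a closed subtriple. Each $n\in N$ therefore equals $\{m,m,m\}$ with $m\in N$, so $Pn=0$. Thus $N\subset K$, and the sum $V\oplus N$ is direct and closed.

*Products of elements of $V$.* Let $\delta=i\,x\Box x$ and $d=P\delta|_V$. By (F2) and (F3), $d$ is a derivation of $(V,[\cdot,\cdot,\cdot])$. For $a,b,c\in V$, the last two identities in (2) give
$$P\delta\{a,b,c\}=[da,b,c]+[a,db,c]+[a,b,dc]=d[a,b,c]=P\delta P\{a,b,c\}.$$
So $P(x\Box x)$ kills $(1-P)\{a,b,c\}$ for every $x$. By polarization, $(1-P)\{a,b,c\}\in N$. Hence $\{V,V,V\}\subset B$. ∎

### Proof of Theorem 2

*Necessity.* Let $R$ be a retraction onto $M$. Then $P=R'(0)$ is a contractive projection. Define $V,N,B$ as above, and put $f=R|_{D_V}$. By Lemmas 4 and 5,
$$f(v)-v\in N,\qquad P\circ f=\mathrm{id}.$$

We first check that $M=f(D_V)$. Choose a ball about $0$ on which $\|R'(z)-P\|\le\frac12$. If $x,y\in M$ lie in this ball and $Px=Py$, then
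$$\|x-y\|=\|(R-P)(x)-(R-P)(y)\|\le\tfrac12\|x-y\|,$$
so $x=y$. For small $z$, apply this to $x=R(z)$ and $y=f(Px)$. It gives $R=f\circ P\circ R$ near $0$, hence on all of $D$. Therefore
$$M=f(D_V)\subset V\oplus N.\tag{3}$$

By Lemma 5 and (F4), the subtriple $B^{**}\subset Z^{**}$ splits as $U\oplus N^{**}$. Let $\pi:B^{**}\to U$ be the projection. It is a triple homomorphism, and both $\pi$ and $1-\pi$ are contractive.

Since $P^{**}$ kills $N^{**}$, we have $P^{**}\pi v=v$ for $v\in V$. So $\pi|_V$ is an isometry, and $W=\pi(V)=\pi(B)$ is a norm-closed subtriple. Also $N^{**}\subset W^\perp$. Define
$$h(\pi v)=(1-\pi)f(v)\qquad(v\in D_V).$$
Then $h:D_W\to D_{W^\perp}$ is holomorphic and $h(0)=0$. Since $f(v)-v\in N$, we have $\pi f(v)=\pi v$, and so
$$f(v)=\pi v+h(\pi v).$$
By (3), $M=\Gamma(W,h)$. Differentiating at $0$ gives $\{w+h'(0)w:w\in W\}=V$.

*Sufficiency* (compare [AV]). Put $F(w)=w+h(w)$ and $T=F'(0)$. Since $h'(0)$ is a contraction into $W^\perp$, the map $T$ is an isometry. Let $P$ be a contractive projection of $Z$ onto $T(W)$. By Cartan's theorem, $T^{-1}\circ P\circ F$ is the identity of $D_W$. So $F\circ T^{-1}\circ P$ is a retraction of $D$ onto $M$. ∎

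### Proof of Theorem 1

Necessity follows from Theorem 2, because $Z^{**}=Z$.

For sufficiency we use the spectral theory in [Lo]. Give $Z$ the inner product $\langle x,y\rangle=\operatorname{tr}(x\Box y)$, and let $\Pi_W$ be the orthogonal projection onto a subtriple $W$. It vanishes on $W^\perp$. It is also contractive for the norm of $Z$. This is Mok's theorem [Mo], and we include a short proof.

A *tripotent* is an element $e$ with $\{e,e,e\}=e$. If $e$ is a minimal tripotent, the orthogonal projection onto $\mathbb Ce$ is a Peirce projection, hence contractive. Thus
$$|\langle z,e\rangle|\le\|z\|\,\langle e,e\rangle.$$
The same inequality holds for every tripotent, since each is an orthogonal sum of minimal ones. If $\Pi_Wz\ne0$, take its spectral decomposition $\sum\lambda_je_j$ in $W$. Here the $e_j\in W$ are orthogonal nonzero tripotents and $\lambda_1=\|\Pi_Wz\|$. Then
$$\lambda_1\langle e_1,e_1\rangle=\langle z,e_1\rangle\le\|z\|\,\langle e_1,e_1\rangle,$$
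so $\|\Pi_Wz\|\le\|z\|$.

Consequently
$$R(z)=\Pi_Wz+h(\Pi_Wz)$$
is defined on $D$. It maps $D$ into $D$ by (F2), and it is a retraction onto $\Gamma(W,h)$. ∎

**Remark.** Both extra features of Theorem 2 are needed. The subtriple $c_0\subset\ell^\infty$ is not complemented, so its ball is not a retract. The affine functions form the range of a contractive projection of $C[0,1]$, and this range is isometric to $\ell^\infty_2$. But $C[0,1]$ has no subtriple isometric to $\ell_2^\infty$, because it has no two orthogonal nonzero tripotents.

## 4. Consequences

**Matrix balls.** For $p\times q$ matrices, $x\Box y=0$ means $xy^*=0$ and $y^*x=0$. Up to automorphisms, the retracts of the matrix ball are therefore exactly the sets
$$\left\{\begin{pmatrix}w&0\\0&h(w)\end{pmatrix}:\ w\in W,\ \|w\|<1\right\}.$$
Here $W$ is a linear space of $r\times s$ matrices closed under $w\mapsto ww^*w$. The map $h$ is any holomorphic map into the ball of $(p-r)\times(q-s)$ matrices with $h(0)=0$.

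**Corollary 6.** *Let $D$ be irreducible, finite-dimensional and of rank at least two. The largest dimension $\nu$ of a retract of $D$ that is not totally geodesic is as follows.*

| Domain | $\nu$ |
|---|---|
| $p\times q$ matrices | $(p-1)(q-1)$ |
| skew-symmetric $n\times n$ matrices | $(n-2)(n-3)/2$ |
| symmetric $n\times n$ matrices | $n(n-1)/2$ |
| $L_n$ | $1$ |
| exceptional, dimension 16 | $5$ |
| exceptional, dimension 27 | $10$ |

*Proof.* The table lists the dimension of the Peirce space $Z_0(c)=\ker(c\Box c)$ of any minimal tripotent $c$ [Lo].

If $\Gamma(W,h)$ is not totally geodesic, then $h\not\equiv0$, so there is a nonzero $x\in W^\perp$. Write $x=\sum\lambda_jc_j$ with $\lambda_j>0$ and orthogonal minimal tripotents $c_j$. For $w\in W$,
$$0=\{w,x,x\}=\sum\lambda_j^2(c_j\Box c_j)w.$$
The operators $c_j\Box c_j$ are positive semidefinite, so $W\subset Z_0(c_1)$.

Conversely, take $W=Z_0(c)$ and $h(w)=\ell(w)^2c$, where $\ell$ is a linear functional of norm one on $W$. This retract passes through $0$ and is not linear, so it is not totally geodesic. ∎

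**Lie balls.** The triple product of $L_n$ is
$$\{x,y,z\}=(x\cdot\bar y)z+(z\cdot\bar y)x-(x\cdot z)\bar y,$$
and $\Pi_W$ is the Euclidean orthogonal projection. The last term shows that $W$ is a subtriple if and only if $W=\overline W$ or $W$ is *isotropic*, meaning $W\cdot W=0$. In the first case $D_W$ is a Lie ball. In the second case $D_W=\{z\in W:2|z|^2<1\}$ and $\dim W\le n/2$. We thus recover the classification in [GZ2], and in particular:

**(L)** The retracts of $L_n$ through $0$ of dimension at least two are the sets $L_n\cap W$, where $\dim W\ge2$ and $W$ is conjugation invariant or isotropic.

## 5. Proof of Theorem 3

Holomorphic $\sigma$-invariant maps on $L_n$ factor holomorphically through $\Lambda$. In particular, holomorphic self-maps of $L_n$ that commute with $\sigma$ descend to $\mathbb L_n$.

### 5.1. Construction of retractions

We use the standard projective model of $L_n$ [Sa]. On $\mathbb R^2\oplus\mathbb R^n$ let $\beta((s,x),(s',x'))=s\cdot s'-x\cdot x'$, extended complex bilinearly. The map
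$$z\mapsto[\zeta(z)],\qquad\zeta(z)=\Big(\frac{1+z\cdot z}{2},\ \frac{i(1-z\cdot z)}{2},\ z\Big),$$
identifies $L_n$ with one of the two components of
$$\mathcal Q=\{[\zeta]:\ \beta(\zeta,\zeta)=0,\ \beta(\zeta,\bar\zeta)>0\}.$$
The group $G=SO_0(2,n)$ acts transitively on $L_n$. For $[\zeta]\in\mathcal Q$, the real and imaginary parts of $\zeta$ span a positive definite plane, whose orthogonal complement is negative definite. Hence
$$\beta(\zeta,y)\neq0\quad\text{for every real }y\ne0\text{ with }\beta(y,y)\ge0.\tag{4}$$

For real $u$ with $\beta(u,u)=-1$, put
$$H_u=\{[\zeta]\in L_n:\beta(\zeta,u)=0\},\qquad\sigma_u\zeta=\zeta+2\beta(\zeta,u)u.$$
The group $G$ is transitive on such vectors $u$. The choice $u=(0,e_1)$ gives $H$ and $\sigma$. The stabilizer of this vector commutes with $\sigma$ and is transitive on $H$. So any point of $H$ can be moved to $0$ by an automorphism that descends to $\mathbb L_n$.

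**Lemma 7.** *Suppose $\beta(u,u)=\beta(v,v)=-1$ and $|\beta(u,v)|\ge1$. Then there is a holomorphic retraction $r:L_n\to H_v$ with $r\circ\sigma_u=r$.*

*Proof.* First let $|\beta(u,v)|>1$. Then $\Sigma=\operatorname{span}(u,v)$ has signature $(1,1)$. Choose $e\in\Sigma$ with $\beta(e,e)=1$ and $\beta(e,v)=0$. Write
$$\zeta=pe+qv+\zeta',$$
with $\zeta'$ $\beta$-orthogonal to $\Sigma$. By (4), none of $p$, $p+q$, $p-q$ vanishes over $L_n$. Since $L_n$ is simply connected, $1-q^2/p^2$ has a holomorphic square root on $L_n$. Choose the one that equals $1$ on the connected set $H_v$.

Then $\rho=p\sqrt{1-q^2/p^2}$ is holomorphic, zero-free and homogeneous of degree one on the connected cone over $L_n$. The reflection $\sigma_u$ fixes $\zeta'$ and preserves $\rho^2=p^2-q^2$. It has fixed vectors in the cone, so it preserves $\rho$. Hence
$$r[\zeta]=[\rho e+\zeta']$$
is $\sigma_u$-invariant. It takes values in $\mathcal Q$, because $\rho^2=p^2-q^2$ and $|\rho|^2\ge|p|^2-|q|^2$. It fixes $H_v$ pointwise. By connectedness its image lies in $L_n$, and therefore in $H_v$.

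Now let $|\beta(u,v)|=1$. After a change of sign, $v=u+m$ with $\beta(m,u)=\beta(m,m)=0$. Choose real $m_j\to m$ with $\beta(m_j,u)=0$ and $\beta(m_j,m_j)>0$. Put
$$v_j=\sqrt{1+\beta(m_j,m_j)}\,u+m_j.$$
The first case gives $\sigma_u$-invariant retractions $r_j$ onto $H_{v_j}$. By Montel's theorem, a subsequence converges to a $\sigma_u$-invariant holomorphic map $r:L_n\to\overline{L_n}$.

We can write $v_j=g_jv$ with $g_j\to\mathrm{id}$ in $G$. Since $r_j(g_jz)=g_jz$ for $z\in H_v$, the limit $r$ fixes $H_v$ pointwise. Convexity of $L_n$ then gives $r(L_n)\subset L_n$. Passing to the limit in $\beta(\zeta(r_j(z)),v_j)=0$ gives $r(L_n)\subset H_v$. ∎

**Lemma 8.** *Let $S\subset L_n$ be totally geodesic, with $\dim S\ge2$ and $S\cap H_u=\emptyset$. Then $S\subset H_v$ for some real $v$ with $\beta(v,v)=-1$ and $|\beta(u,v)|\ge1$.*

*Proof.* Moving $S$ and $u$ together by $G$, we may assume that $S=L_n\cap W$ for a subtriple $W$. Let $X=(W+\overline W)\cap\mathbb R^n$. Write $u=(\alpha,y+y')$, with $\alpha\in\mathbb R^2$, $y\in X$, and $y'$ orthogonal to $X$.

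There is $\eta\in W$ with $\eta\cdot\eta=0$ and $y=\eta+\bar\eta$. This is immediate if $W$ is isotropic. If $W=\overline W$, take $\eta=(y+iy^*)/2$, where $y^*\in X$ is orthogonal to $y$ and has the same length. In both cases $|\eta|^2=\eta\cdot y=|y|^2/2$.

Suppose that $|\alpha|<|y|$. The point $z=(\alpha_1+i\alpha_2)\eta/|y|^2$ satisfies $z\cdot z=0$ and $2|z|^2<1$, so $z\in S$. But
$$\beta(\zeta(z),u)=\tfrac12(\alpha_1+i\alpha_2)-z\cdot y=0,$$
contrary to $S\cap H_u=\emptyset$.

Hence $|y'|^2=1+|\alpha|^2-|y|^2\ge1$. The vector $v=(0,y'/|y'|)$ has the required properties. ∎

**Sufficiency in Theorem 3.** Suppose $S\cap H=\emptyset$. Compose the retraction supplied by Lemmas 7 and 8 with a retraction of $L_n$ onto $S$. This gives a $\sigma$-invariant retraction onto $S$, which we write as $\tilde r\circ\Lambda$. Then $\Lambda\circ\tilde r$ is a retraction of $\mathbb L_n$ onto $\Lambda(S)$, and $\Lambda(S)\cong S$.

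Suppose $\sigma(S)=S$. For $z\in S$, the midpoint of the unique Bergman geodesic from $z$ to $\sigma z$ lies in $S\cap H$. Move this point to $0$ as above. Then $S=L_n\cap W$ with $\sigma W=W$. So $\Pi_W$ commutes with $\sigma$, and it descends to a retraction onto $\Lambda(S)$.

In this second case, either $S\subset H$ and $\Lambda(S)\cong S$, or $e_1\in W$. If $e_1\in W$, then $W=\overline W$ and $\Lambda(S)\cong\mathbb L_{\dim W}$. In all the other cases, $\Lambda(S)$ is biholomorphic to a totally geodesic submanifold of a copy of $L_{n-1}$. This gives the list of types in Theorem 3, and all of them occur.

### 5.2. Tetrablock slices

We use three facts from [AWY, Yo].

- $\mathbb E=\{(A_{11},A_{22},\det A):\|A\|<1\}$, where $A$ may range over all $2\times2$ matrices or only over the symmetric ones.
- For $|\omega|=1$, the function $\Psi_\omega(a,b,p)=(a-\omega p)/(1-\omega b)$ maps $\mathbb E$ into $\mathbb D$.
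- The Kobayashi metric of $\mathbb E$ at $0$ is $\max(|a|,|b|)+|p|$.

Write points of $\mathbb L_n$ as $(w,x)\in\mathbb C\times\mathbb C^{n-1}$. Let $\|x\|$ be the norm with unit ball $L_{n-1}$, so that $|x|\le\|x\|$. For real orthonormal vectors $\xi,\eta\in\mathbb R^{n-1}$, put
$$c=\tfrac12(\xi+i\eta),\qquad Y=\operatorname{span}(c,\bar c).$$
Then $\|ac+b\bar c\|=\max(|a|,|b|)$. Every $x$ with $\|x\|=1$ is, up to a unimodular factor, of the form $c+t\bar c$ for some such $c$ and some $t\in[0,1]$. Here $t<1$ exactly when $x$ and $\bar x$ are linearly independent.

The point $(z_1,ac+b\bar c)$ lies in $L_n$ exactly when the matrix $\begin{pmatrix}a&iz_1\\ iz_1&b\end{pmatrix}$ has norm less than $1$. So
$$(w,ac+b\bar c)\mapsto(a,b,ab+w)\tag{5}$$
identifies the slice $\mathbb L_n\cap(\mathbb C\oplus Y)$ with $\mathbb E$. The linear map $\mathrm{id}\oplus\Pi_Y$ retracts $\mathbb L_n$ onto this slice. It follows that the Kobayashi metric of $\mathbb L_n$ at $0$ is
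$$(w,x)\mapsto|w|+\|x\|.\tag{6}$$

The idea of the next lemma appears in [GZ1], where it rests on the uniqueness of left inverses from [KZ]. We give a direct proof using the discs of [EZ].

**Lemma 9.** *Let $F=(F_1,F_2,F_3):\mathbb E\to\mathbb E$ be holomorphic, with $F(0)=0$, $dF_1(0)=da$ and $dF_3(0)=dp$. Then $F=\mathrm{id}$.*

*Proof.* Fix $|\omega|=1$ and put
$$\Theta(\lambda,\mu,s)=\Big(\lambda\,\frac{1+s\mu}{1+s},\ \bar\omega\,\frac{s+\mu}{1+s},\ \bar\omega\lambda\mu\Big).$$
Let $\lambda,\mu\in\mathbb D$ and $0<s<1$. Let $C$ be the matrix that fixes $(1,\sqrt s)$ and acts as $\mu$ on its orthogonal complement. Then $\Theta=(A_{11},A_{22},\det A)$ for $A=\operatorname{diag}(\lambda,\bar\omega)\,C$. The matrix $C$ shortens every vector that is not a multiple of $(1,\sqrt s)$, and the diagonal factor shortens $(1,\sqrt s)$. So $\|A\|<1$ and $\Theta\in\mathbb E$. Direct computation gives $\Psi_\omega\circ\Theta=\lambda$.

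Let $\mu:\mathbb D\to\mathbb D$ be holomorphic with $\mu(0)=-s$. The disc $\phi(\lambda)=\Theta(\lambda,\mu(\lambda),s)$ satisfies $\phi(0)=0$. Both $\Psi_\omega\circ F$ and $\Psi_\omega$ have differential $da-\omega\,dp$ at $0$. By the Schwarz lemma, $\Psi_\omega\circ F\circ\phi=\mathrm{id}$.

For fixed $s$, the graphs of these functions $\mu$ cover a nonempty open subset of $\mathbb D^2$. Hence $\Psi_\omega\circ F\circ\Theta=\lambda$ on $\mathbb D^2\times(0,1)$. By holomorphy in $s$, the same holds near $(\frac12,0,\frac12)$ in $\mathbb C^3$. There $\Theta$ is injective: we recover $\lambda$ from $\Psi_\omega$, then $\mu$ from the third coordinate, and then $s$ from the second. So $\Theta$ is open there, and $\Psi_\omega\circ F=\Psi_\omega$ on $\mathbb E$.

This holds for all $|\omega|=1$, and
$$\Psi_\omega=a+(ab-p)(\omega+b\omega^2+\cdots).$$
Thus $F$ preserves the functions $a$, $ab-p$ and $b(ab-p)$. Hence $F=\mathrm{id}$. ∎

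### 5.3. Necessity in Theorem 3

Let $R=(R_1,R_2):\mathbb L_n\to\mathbb C\times\mathbb C^{n-1}$ be a retraction onto $M$, with $\dim M\ge2$.

Suppose first that $M$ omits $\Lambda(H)$. We lift $M$ as in [GZ1, Prop. 3.1]. The function $R_1$ has no zeros, and $\mathbb L_n$ is contractible through the maps $(w,x)\mapsto(t^2w,tx)$. So there is a holomorphic map $j=(\sqrt{R_1},R_2):\mathbb L_n\to L_n$ with $\Lambda\circ j=R$. The map $j\circ R\circ\Lambda$ retracts $L_n$ onto $S=j(M)\cong M$. By (L), $S$ is totally geodesic. Clearly $S\cap H=\emptyset$ and $\Lambda(S)=M$.

Otherwise we may assume that $0\in M$. Then $P=R'(0)$ is a projection with range $V=T_0M$, and it is contractive for the norm (6).

**Step 1: $P$ is block triangular.** Write $P(0,x)=(\ell(x),Ax)$, so that
$$|\ell(x)|+\|Ax\|\le\|x\|.$$
Since $\dim V\ge2$, the space $V$ contains a vector $(0,x_0)$ with $x_0=c+t\bar c$ as in §5.2. Choose $\varphi$ so that $(x_0,\varphi)$ is a state pair. For any smooth curve $x_\theta$ through $x_0$ in $\overline{L_{n-1}}$,
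$$|\ell(x_\theta)|\le1-\operatorname{Re}\varphi(Ax_\theta).$$
The right side is smooth, nonnegative and zero at $\theta=0$, so it is $O(\theta^2)$. Hence $\ell$ kills the tangent vector of the curve.

We use the following curves:

- $e^{i\theta}c+t\bar c$;
- $c+\gamma(\theta)\bar c$, where $\gamma$ is a regular curve through $t$ in $\overline{\mathbb D}$;
- the orbits of $x_0$ under real rotations that turn $\xi$ towards a vector orthogonal to $\xi$ and $\eta$.

Their tangent vectors span $\mathbb C^{n-1}$ over $\mathbb C$. So $\ell=0$, and $A$ is a contractive projection. Let $V'$ be its range.

Write $P(1,0)=(\epsilon,y)$. Since $P^2=P$, we have $\epsilon\in\{0,1\}$. If $\epsilon=0$, then $V=0\oplus V'$. If $\epsilon=1$, then (6) forces $y=0$, and $V=\mathbb C\oplus V'$.

In each case we will show that $V$ is a subtriple of $\mathbb C^n$, and that $R$ fixes
$$M_0=\mathbb L_n\cap V=\Lambda(L_n\cap V)$$
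pointwise. Then $M_0$ is a closed submanifold of the connected manifold $M$, of the same dimension. So $M=M_0$. Since $\sigma V=V$, this will finish the proof.

**Step 2: the case $V=0\oplus V'$.** By (L) applied to $A$, the space $V'$ is conjugation invariant or isotropic. Put $f_k(x)=R_k(0,x)$ for $x\in D_{V'}$.

The map $f_2$ takes values in $L_{n-1}$, and $\Pi_{V'}\circ f_2=\mathrm{id}$ by Cartan's theorem. So $f_2(D_{V'})$ is a retract of $L_{n-1}$ with tangent space $V'$ at $0$. By (L) it equals $D_{V'}$, and hence $f_2=\mathrm{id}$. Thus $(f_1(x),x)\in\mathbb L_n$ for all $x\in D_{V'}$.

If $V'=\overline{V'}$, then $|f_1(\lambda\xi)|<1-|\lambda|^2$ for all real unit vectors $\xi\in V'$ and all $\lambda\in\mathbb D$. By the maximum principle, $f_1$ vanishes on these discs. So it vanishes at the real points of $D_{V'}$, and hence identically.

If $V'$ is isotropic, the inequalities defining $L_n$ give $|f_1(x)|<1-\sqrt2\,|x|$. So $f_1$ tends to $0$ at the boundary of $D_{V'}$, and again $f_1=0$.

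**Step 3: the case $V=\mathbb C\oplus V'$.** We first show that $V'=\overline{V'}$. It suffices to prove that $\bar v\in V'$ whenever $v=c+t\bar c\in V'$ with $0\le t<1$.

Let $F$ be the restriction of $(\mathrm{id}\oplus\Pi_Y)\circ R$ to the slice $\mathbb L_n\cap(\mathbb C\oplus Y)$. View it as a self-map of $\mathbb E$ by (5). Since $P=\mathrm{id}\oplus A$, we have $dF_3(0)=dp$ and $dF_1(0)=k_1\,da+k_2\,db$. Contractivity and $Av=v$ give
$$|k_1|+|k_2|\le1,\qquad k_1+tk_2=1.$$
As $t<1$, this forces $k_1=1$ and $k_2=0$. By Lemma 9, $F=\mathrm{id}$. Hence $\Pi_YA$ is the identity on $Y$.

Now $\Pi_YA\xi=\xi$ and $|A\xi|\le\|A\xi\|\le1$, so $A\xi=\xi$. In the same way $A\eta=\eta$. Hence $\bar v\in V'$, and $V$ is a conjugation-invariant subtriple.

The projection $\Pi_V$ maps $\mathbb L_n$ onto $M_0$. By Cartan's theorem, $\Pi_V\circ R=\mathrm{id}$ on $M_0$. So on $M_0$ we have $R(w,x)=(w,x+g(w,x))$, with $g$ orthogonal to $V'$ in the Euclidean sense. Since $L_n$ lies in the Euclidean unit ball,
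$$|w|+|x|^2+|g(w,x)|^2<1.$$
For a real unit vector $e\in V$ and $\lambda\in\mathbb D$, this gives $|g(\Lambda(\lambda e))|^2<1-|\lambda|^2$. As in Step 2, $g\circ\Lambda$ vanishes identically. So $R$ fixes $M_0$ pointwise, and Theorem 3 is proved. ∎

**Example.** For $0<\tau<1$, the hypersurface $\{z\in L_3:2z_1=\tau(1+z\cdot z)\}$ has the form $H_v$, and it misses $H$. By Theorem 3 and (5),
$$\{(a,b,p)\in\mathbb E:\ 4(p-ab)=\tau^2(1+p)^2\}$$
is a retract of the tetrablock. It is biholomorphic to the bidisc and omits the royal variety $\{p=ab\}$.
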